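\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage[top=1in,bottom=1in,left=.9in,right=.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\FR}{\text{FR}}

\begin{document}
\title{Counting the Lumps of Flux Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Freund-Rubin vacua have lumpy relatives, in which the internal $q$-sphere is deformed and the spacetime is warped. Their phase diagram has been inferred from numerics and perturbation theory; here we study it analytically, at finite amplitude. We prove that a tachyonic even harmonic forces a lumpy solution with the same flux to exist, for any cosmological constant $\Lambda$, apart from one window of fluxes. When $\Lambda=0$, or the flux is small, such a solution has \emph{lower} vacuum energy than the round one. We also disprove three proposed features of the phase diagram. For $\Lambda\ge0$ the warp factor has at most $2q-3$ extrema between the poles, not arbitrarily many. For $\Lambda>0$ and $q\ge5$, lumpy solutions survive beyond the largest Freund-Rubin flux. For $\Lambda>0$ in nine or fewer dimensions, the number of single-extremum solutions diverges as the flux goes to zero.
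\end{abstract}

\section{Introduction}

Consider gravity in $D=p+q$ dimensions with a cosmological constant and a $q$-form flux,
\begin{equation}
S=\int d^{\,p}x\,d^{\,q}y\,\sqrt{-g}\left[\frac12\mathcal R-\Lambda-\frac1{2\,q!}\bm F_q^2\right],
\end{equation}
where $p\ge3$, $q\ge3$ and the $D$-dimensional Planck mass is set to one. The Freund-Rubin vacua \cite{FR} are products of a maximally symmetric spacetime with a round $q$-sphere that carries $n$ units of flux. Their shape modes can be tachyonic, by which we always mean that the mass squared is negative \cite{DFGHM,BDM}.

Kinoshita \cite{Kin} found numerically that a branch of warped solutions emerges where the $\ell=2$ mode becomes massless. Its thermodynamics was studied in \cite{KM}, and its dynamics in \cite{CEJ}. Lim \cite{Lim} constructed higher-$\ell$ branches, numerically and as series about their bifurcation points. Dahlen and Zukowski \cite{DZ} assembled a numerical phase diagram and drew a general conjecture from it: for every $k$, each Freund-Rubin vacuum has exactly one lumpy partner with $k$ extrema and the same flux, and this partner has lower energy precisely when the mode $\ell=k+1$ is tachyonic.

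We prove much of the tachyonic half of this picture, and show that the general conjecture is false. Specifically:
\begin{itemize}
\item A tachyonic mode with even $\ell$ implies a lumpy solution with $\ell-1$ extrema and the same flux, however far the vacuum is from a bifurcation point. The only case left undecided is a window of fluxes with $\ell=2$, $q\ge5$ and $\Lambda>0$ (Theorem~\ref{exist}).
\item For $\Lambda\ge0$, every such mode gives a lumpy solution of lower free energy. At fixed flux there is one of lower vacuum energy for all $n$ if $\Lambda=0$, and for small $n$ otherwise. For $\Lambda>0$ and $q\ge5$, lumpy solutions exist at fluxes too large for any Freund-Rubin vacuum (Theorem~\ref{energy} and its Corollary).
\item For $\Lambda\ge0$, no solution has more than $2q-3$ extrema (Theorem~\ref{cap}).
\item For $\Lambda>0$ and $D\le9$, arbitrarily many single-extremum solutions can share the same flux (Theorem~\ref{many}). This includes $p=q=4$, the main example of \cite{DZ}.
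\end{itemize}

Two of our tools are borrowed. The equations are those of an oscillating bounce, and counting bounces by comparing small and large amplitudes goes back to Hackworth and Weinberg \cite{HW}. Our problem differs in that the potential is unbounded below and, at fixed flux, is itself one of the unknowns. Shooting to the orbit of largest volume is the method of B\"ohm \cite{Bohm}, and Theorem~\ref{many} is built on his Einstein metrics.

Section~2 recalls the round vacua and Sec.~3 sets up the shooting problem. The four theorems are proved in Secs.~4--7. We list what remains open in Sec.~8.

\subsection*{Preliminaries}

Write $m=q-1$, $N=D-2$ and $c^2=m(m-1)$, and let $\Omega$ be the volume of the unit $m$-sphere. Our ansatz is
\begin{equation}
ds^2=\Phi^2ds_p^2+ds_q^2~,\qquad \bm F_q=Q\,\Phi^{-p}\,\textbf{vol}_q~.
\end{equation}
Here $ds_p^2$ is maximally symmetric with Ricci tensor $\mu g_{\mu\nu}$, the constant $Q$ is positive, and $\Phi$ and $ds_q^2$ are smooth and SO($q$)-invariant on $S^q$. The rescaling $(\Phi,Q,\mu)\to(k\Phi,k^pQ,k^2\mu)$ leaves the solution unchanged. Let $V_0$, $V_1$ and $V_2$ be the integrals of $\Phi^p$, $\Phi^{p-2}$ and $\Phi^{-p}$ over the internal space. The $p$-dimensional Planck mass is given by $M_p^{p-2}=V_1$, so the flux number and the vacuum energy are
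\begin{equation}\label{nE}
n=QV_2~,\qquad \E\equiv\frac{\Lambda_\text{eff}}{M_p^{\,p}}=\frac{p-2}2\,\mu\,V_1^{-2/(p-2)}~.
\end{equation}
By the \emph{extrema} of a solution we mean those of $\Phi$, or equivalently of the flux density, strictly between the poles. A \emph{lump of order $\ell$} is a solution that is symmetric under exchange of the poles and has exactly $\ell-1$ extrema.

Following \cite{Kin,KM}, set
\begin{equation}
ds_q^2=\Phi^{-2p/(m-1)}\left(dr^2+a(r)^2d\Omega_m^2\right),\qquad s=\sqrt{\frac{pN}{m-1}}\,\ln\Phi~.
\end{equation}
Maxwell's equations hold identically. With $H=a'/a$, Einstein's equations become
\begin{equation}\label{eom}
s''+mHs'=\tfrac12U_s~,\qquad H'=-\frac1{a^2}-\frac{s'^2}{m-1}~,\qquad c^2\Big(\frac1{a^2}-H^2\Big)=U-s'^2\equiv E~,
\end{equation}
where
\begin{equation}\label{U}
U(s)=2\Lambda e^{-\alpha_0s}-p\mu\, e^{-\alpha_1s}-Q^2e^{-\alpha_2s}~,\qquad
(\alpha_0,\alpha_1,\alpha_2)=\frac{2\,(p,\,N,\,pm)}{\sqrt{pN(m-1)}}~.
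\end{equation}
Note that $0<\alpha_0<\alpha_1<\alpha_2$ and $\alpha_1\alpha_2=4m/(m-1)$. At a pole, $a=0$, $|a'|=1$ and $s'=0$. Two consequences of Eq.~\eqref{eom} are
\begin{equation}\label{cons}
E'=2mHs'^2~,\qquad H'=-H^2-\frac U{c^2}-\frac{s'^2}m~.
\end{equation}

The equations follow from
\begin{equation}\label{action}
\A=\Omega\int\left[c^2a^{m-2}(1+a'^2)-a^m(s'^2+U)\right]dr~.
\end{equation}
Up to a positive factor, $-\A$ is the Euclidean action density at fixed $Q$ and $\mu$; we call it the free energy. We have $\Omega\int a^me^{-\alpha_is}dr=V_i$. On a compact solution, integrating the first of Eqs.~\eqref{eom} gives $\int a^mU_s\,dr=0$, and an integration by parts gives $\A=\frac{2\Omega}{m-1}\int a^mU\,dr$. These two identities read
\begin{equation}\label{smarr}
2\Lambda V_0=N\mu V_1+mQ^2V_2~,\qquad \A=2(\mu V_1+Qn)~.
\end{equation}

\section{The Symmetric Solution}

A Freund-Rubin vacuum sits at a critical point of $U$ where $U>0$. Normalize it to $\Phi=1$, so that $s=0$ and $Q$ equals the flux density $\rho$. Then $a=R\sin(r/R)$, and
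\begin{equation}\label{FRdata}
Q=\rho~,\qquad N\mu=2\Lambda-m\rho^2~,\qquad U(0)=\frac{c^2}{R^2}=\frac{m-1}N\left[2\Lambda+(p-1)\rho^2\right].
\end{equation}
The vacua are labeled by $\rho>\rho_\text{min}$, where $\rho_\text{min}=\sqrt{-2\Lambda/(p-1)}$ if $\Lambda<0$ and $\rho_\text{min}=0$ otherwise. Their flux $n_\FR\propto\rho R^q$ obeys
\begin{equation}\label{dn}
\frac{d\ln n_\FR}{d\ln\rho}=\frac{2\Lambda-m(p-1)\rho^2}{2\Lambda+(p-1)\rho^2}~.
\end{equation}
For $\Lambda\le0$ it decreases from $\infty$ to $0$. For $\Lambda>0$ it rises from $0$ to a maximum $n_\text{max}$ along the large-volume branch, and returns to $0$ along the small-volume branch.

\subsection{The Potential}

Each $\rho$ defines a potential through Eqs.~\eqref{U} and \eqref{FRdata}. The sign of $U_s$ is that of
\begin{equation}\label{sign}
-2\Lambda+N\mu\,\xi+m\rho^2\xi^p~,\qquad \xi=\Phi^{-2}~.
\end{equation}
This expression is convex in $\xi$, and vanishes at $\xi=1$ with positive slope. So $U$ increases from $-\infty$ to its maximum at $s=0$, and then decreases on an interval $0<s<s_*$. For $\Lambda\ge0$ we have $s_*=\infty$, and $U>0$ for all $s\ge0$. For $\Lambda<0$, $s_*$ is a finite local minimum, and $U<0$ for $s\ge s_*$.

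\subsection{Stability}

Linearizing about $s=0$, with $\psi=r/R$, gives
\begin{equation}\label{lin}
u_{\psi\psi}+m\cot\psi\,u_\psi+\beta u=0~,\qquad
\beta=-\frac{R^2U_{ss}(0)}2=2m\,\frac{2\Lambda+m(p-1)\rho^2}{2\Lambda+(p-1)\rho^2}~.
\end{equation}
Equivalently, $\beta=2m+2(m-1)(p-1)\rho^2R^2/N$. In this notation, the criterion of \cite{DFGHM,BDM,DZ} says that the $\ell$th shape mode is tachyonic exactly when
\begin{equation}
\beta>\ell(\ell+m)~.
\end{equation}
For $\Lambda=0$, $\beta=2m^2$, and the tachyonic modes are $2\le\ell\le q-2$. For $\Lambda>0$, $\beta$ increases with $\rho$ from $2m$ to $2m^2$. Each of these same modes is then tachyonic above a threshold $\rho_\ell$, and we write $n_\ell=n_\FR(\rho_\ell)$. At $n_\text{max}$, $\beta=4m^2/(m+1)$. Hence for even $\ell$ the threshold lies on the small-volume branch, unless $\ell=2$ and $q\ge5$.

\section{The Lumpy Solutions}

Fix $\Lambda$, choose the potential labeled by $\rho$, and start at a pole with $s(0)=\epsilon\in[0,s_*)$. The equations
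\begin{equation}
s'=\frac1{2a^m}\int_0^ra^mU_s\,dr~,\qquad a''=-a\Big(\frac U{c^2}+\frac{s'^2}m\Big)~,\qquad a(0)=0~,\quad a'(0)=1
\end{equation}
are solved near $r=0$ by the usual contraction argument. The solution is regular at the pole, satisfies Eq.~\eqref{eom}, and depends smoothly on the parameters. When $\Lambda>0$, everything in this section extends to $\rho=0$.

\vspace{.1in}
\noindent\textbf{Reaching the Equator:} We call the first zero of $H$ the equator.

\begin{lemma}\label{equator}
The solution reaches the equator at a finite $r=r_e$, which depends smoothly on $(\rho,\epsilon)$. Until then, $s\le\epsilon$ and $E\ge U(\epsilon)$.
\end{lemma}

\begin{proof}
The case $\epsilon=0$ is the round sphere. Otherwise, while $H\ge0$, Eq.~\eqref{cons} gives $U(s)\ge E\ge U(\epsilon)$. So $s$ stays in a compact interval with right endpoint $\epsilon$, on which the only critical point of $U$ is $0$. Also $s'$ is bounded and $H$ is decreasing, so the solution cannot break down.

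Suppose that $H>0$ forever. The equation for $H'$ then makes $a^{-2}$ and $s'^2$ integrable at infinity. Thus $a\to\infty$ and, since $s''$ is bounded, $s'\to0$. Because $E$ is monotonic, $U(s)$ converges, and therefore so does $s$. The limit must be a critical point, so $s\to0$. But then $H^2=a^{-2}-E/c^2\to-U(0)/c^2<0$, which is absurd. Smoothness of $r_e$ follows from $H'<0$.
\end{proof}

\noindent\textbf{The Winding Angle:} Let $P=a^ms'$. For $\epsilon>0$ the point $(s,-P)$ never passes through the origin, since otherwise $s$ would be constant. Its polar angle starts at zero and is strictly increasing, because the derivative of the angle is
\begin{equation}
\frac{a^m\left(s'^2-\tfrac12sU_s\right)}{s^2+P^2}>0~.
\end{equation}
Call its value at the equator $\Theta(\rho,\epsilon)$. From now on $\ell\ge2$ is even and $\Theta_\ell=\ell\pi/2$.

If $\Theta=\Theta_\ell$, then $a'=s'=0$ at the equator, and reflection gives a smooth solution on $S^q$. Each hemisphere has $\ell/2$ zeros of $s'$ in $(0,r_e]$, so the result is a lump of order $\ell$. Its flux density has local minima at the poles. For $\ell=2$ and $\ell=4$, this is the pattern of the `M\&M' and `box' solutions of \cite{DZ}.

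Dividing $(s,P)$ by $\epsilon$ extends $\Theta$ smoothly to $\epsilon=0$, where it is computed from Eq.~\eqref{lin}. At $\beta=\ell(\ell+m)$ the regular solution is a Gegenbauer polynomial, whose angle is exactly $\Theta_\ell$. By Sturm's comparison theorem,
\begin{equation}\label{small}
\text{sign}\left[\Theta(\rho,0)-\Theta_\ell\right]=\text{sign}\left[\beta-\ell(\ell+m)\right].
\end{equation}

\noindent\textbf{Large Amplitudes:} A field that starts far from the top of the potential cannot reach it in time.

\begin{lemma}\label{large}
Suppose that $\Lambda\ge0$, or that $\Lambda<0$ and $\rho$ is sufficiently large. Then $3c<s_*$, and $\Theta<\pi/2$ for all $\epsilon\in[3c,s_*)$.
\end{lemma}

\begin{proof}
First we check that $U(3c)>0$ and that $U\ge-U(3c)$ on $s\ge0$. This is immediate for $\Lambda\ge0$. For $\Lambda<0$ and $s\ge0$ we have
\begin{equation}
U\ge\rho^2\Big(\frac{pm}Ne^{-\alpha_1s}-e^{-\alpha_2s}\Big)-2|\Lambda|~.
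\end{equation}
The bracket is positive because $pm>N$, so both claims hold at large $\rho$. In particular $3c<s_*$.

Now suppose that $s$ reaches $0$ at or before the equator. Until then it decreases, since $P'=a^mU_s/2<0$. During the descent from $3c$ to $0$, $U$ is positive and increasing, and $s'^2=U-E\le U-U(\epsilon)\le2U$. By Eq.~\eqref{cons}, the quantity $\eta=cH/\sqrt U\ge0$ satisfies $\eta'\le-\sqrt U(1+\eta^2)/c$. Therefore
\begin{equation}
3c=\int|s'|\,dr\le\sqrt2\int\sqrt U\,dr\le\sqrt2\,c\int_0^\infty\frac{d\eta}{1+\eta^2}=\frac{\pi c}{\sqrt2}~,
\end{equation}
which is false. So $s>0$ up to and including the equator.
\end{proof}

\noindent\textbf{Scaling and Flux:} Define twice the flux through the hemisphere,
\begin{equation}
\nu(\rho,\epsilon)=2\Omega\rho\int_0^{r_e}a^me^{-\alpha_2s}\,dr~.
\end{equation}
On a lump, $\nu=n$, and $\nu(\rho,0)=n_\FR(\rho)$. Measuring $a$ and $r$ in units of $1/\rho$ replaces $U$ by $U/\rho^2$, which depends only on $\Lambda/\rho^2$. This multiplies $P$ by a positive constant, and so does not move $\Theta$ across any multiple of $\pi/2$. The limit $\rho\to\infty$ is therefore a smooth limit to the $\Lambda=0$ problem, in which $\rho^m\nu$ stays finite.

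\begin{lemma}\label{flux}
Uniformly for bounded $\epsilon$, $\nu\to0$ as $\rho\to\infty$, and also as $\rho\to0$ when $\Lambda>0$. When $\Lambda<0$, $\nu\to\infty$ as $\rho\to\rho_\text{\rm min}$, uniformly in $\epsilon$, and also as $\epsilon\to s_*$, uniformly for $\rho$ in compact sets.
\end{lemma}

\begin{proof}
The first limit follows from scaling, and the second from smoothness at $\rho=0$.

Let $\Lambda<0$ and let $\rho$ be bounded. By Eq.~\eqref{sign}, $s_*$ is bounded above, and so $U(s_*)$ is bounded below. Lemma~\ref{equator} then bounds $s$ above and gives $a'^2=1-a^2E/c^2\le1+Ca^2$ for a constant $C$. Hence
\begin{equation}
\nu\ge\text{const}\times\int_0^{a(r_e)}\frac{a^m\,da}{\sqrt{1+Ca^2}}~,
\end{equation}
and it suffices to show that $a(r_e)\to\infty$. As $\rho\to\rho_\text{min}$, we have $a(r_e)^2=c^2/E\ge c^2/U(0)\to\infty$. As $\epsilon\to s_*$, the solution converges on bounded intervals of $r$ to the one with $s\equiv s_*$. That solution is hyperbolic space, in which $a$ increases without bound.
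\end{proof}

\section{Lumps at Fixed Flux}

\begin{theorem}\label{exist}
Let $\ell\ge2$ be even. A lump of order $\ell$ and flux $n$ exists in each of these cases:
\begin{itemize}
\item $\Lambda\le0$, and the $\ell$th mode of the Freund-Rubin vacuum with flux $n$ is tachyonic;
\item $\Lambda>0$, $\ell\le q-2$, and $0<n<n_\ell$.
\end{itemize}
\end{theorem}

By Sec.~2.2, this covers every flux at which an even mode is tachyonic, except for $n_2\le n\le n_\text{max}$ when $\ell=2$, $q\ge5$ and $\Lambda>0$.

When $\Lambda=0$ the proof is immediate. Equation~\eqref{small} and Lemma~\ref{large} give $\Theta(\rho,0)>\Theta_\ell>\Theta(\rho,3c)$, so a lump lies in between, and scaling gives it any flux we like. When $\Lambda\ne0$ we need a zero of the map
\begin{equation}
\mathcal F(\rho,\epsilon)=\left(\nu-n,\;\Theta-\Theta_\ell\right).
\end{equation}
We will exhibit a region whose boundary is mapped by $\mathcal F$ to a loop that avoids the origin and meets one half-axis exactly once, crossing it. Such a loop has winding number $\pm1$, so $\mathcal F$ vanishes inside the region.

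\subsection{Lumps at Fixed Flux: the Case $\bm{\Lambda>0}$}

By Lemma~\ref{flux}, choose $\rho_a<\rho_\ell<\rho_b$ so that $\nu<n$ on both vertical sides of the rectangle $[\rho_a,\rho_b]\times[0,3c]$. On the top side, $\Theta<\Theta_\ell$ by Lemma~\ref{large}. On the bottom side, Eq.~\eqref{small} shows that $\Theta-\Theta_\ell$ vanishes only at $\rho_\ell$, where it changes sign and where $\nu=n_\ell>n$. The half-axis $\{\nu>n,\ \Theta=\Theta_\ell\}$ is thus crossed exactly once.

\subsection{Lumps at Fixed Flux: the Case $\bm{\Lambda<0}$}

Choose $\rho_b$ so large that Lemma~\ref{large} applies there and that $\nu(\rho_b,\epsilon)<n$ for $\epsilon\le3c$. By Lemma~\ref{flux}, choose $\rho_a$ near $\rho_\text{min}$, and then a small $\zeta>0$, so that $\nu>n$ on the left and top sides of the region
\begin{equation}
\rho_a\le\rho\le\rho_b~,\qquad0\le\epsilon\le s_*(\rho)-\zeta~.
\end{equation}
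At each point of the right side, either $\nu<n$ or $\Theta<\Theta_\ell$. On the bottom side, $\nu=n_\FR$ decreases through $n$ exactly once. It does so at the given tachyonic vacuum, where $\Theta>\Theta_\ell$. The half-axis $\{\nu=n,\ \Theta>\Theta_\ell\}$ is thus crossed exactly once. This completes the proof of Theorem~\ref{exist}.

\section{The Energy of a Lump}

\begin{theorem}\label{energy}
Let $\ell\ge2$ be even.
\begin{enumerate}
\item[\rm(a)] Let $\Lambda\ge0$, and take any Freund-Rubin vacuum whose $\ell$th mode is tachyonic. There is a lump of order $\ell$ with the same $Q$ and $\mu$ and with lower free energy, $\A>\A_\FR$.
\item[\rm(b)] If $\mu\le0$, this lump has smaller $\E$ than every Freund-Rubin vacuum that has the lump's flux number. If $\mu\ge0$, it carries strictly more flux than the vacuum we started from.
\item[\rm(c)] Let $\ell\le q-2$. For every $n$ if $\Lambda=0$, and for every sufficiently small $n$ if $\Lambda\ne0$, there is a lump of order $\ell$ and flux $n$ with smaller $\E$ than every Freund-Rubin vacuum of flux $n$.
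\end{enumerate}
\end{theorem}

\subsection{The Free Energy as an Area}

Fix $\rho$, and let $\A(\epsilon)$ be twice the integral \eqref{action} over $[0,r_e]$. Then $\A(0)=\A_\FR$.

\begin{lemma}\label{area}
Suppose that $\Theta(0)>\Theta_\ell$, that $\Theta\ge\Theta_\ell$ on $[0,\epsilon_1]$, and that $\Theta(\epsilon_1)=\Theta_\ell$. Then $\A(\epsilon_1)>\A(0)$.
\end{lemma}

\begin{proof}
Varying $\epsilon$ produces only boundary terms. Those at the pole vanish. At the equator, the term in $\delta a$ vanishes because $a'=0$, and the term in $\delta r_e$ vanishes by the constraint. What remains is $d\A=-4\Omega P\,ds$, with $s$ and $P$ evaluated at the equator. Put $I=s^2+P^2$. Since $-2P\,ds=d(I\sin\Theta\cos\Theta)-I\,d\Theta$,
\begin{equation}
\A(\epsilon_1)-\A(0)=-2\Omega\int_{\epsilon=0}^{\epsilon=\epsilon_1}I\,d\Theta~.
\end{equation}

The arc $\epsilon\mapsto(\Theta,I)$ does not intersect itself. Indeed, at the equator the constraint reads $c^2/a^2+P^2/a^{2m}=U(s)$, so $(s,P)$ determines $a$, and hence the whole solution. The arc starts at $(\Theta(0),0)$, subsequently has $I>0$, stays in $\Theta\ge\Theta_\ell$, and ends at $(\Theta_\ell,I_1)$.

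Close it with straight segments through $(\Theta_\ell-\zeta,I_1)$ and $(\Theta_\ell-\zeta,0)$, where $\zeta>0$. This gives a simple counterclockwise loop of area $-\int I\,d\Theta+\zeta I_1$. The loop encloses a small quarter disc with corner $(\Theta_\ell,0)$, lying in $\Theta>\Theta_\ell$ and independent of $\zeta$. Letting $\zeta\to0$ gives $-\int I\,d\Theta>0$.
\end{proof}

Part (a) follows by taking $\epsilon_1$ to be the first solution of $\Theta=\Theta_\ell$. It exists by Eq.~\eqref{small} and Lemma~\ref{large}.

\subsection{The Case $\bm{\mu<0}$}

For any sign of $\Lambda$, we show that an AdS lump with $\A>\A_\FR$ lies below the symmetric solutions at its own flux $n$. Only an AdS vacuum could compete with it.

Rescale all the AdS vacua to have the same $\mu$ as the lump. By Eq.~\eqref{FRdata} they then have $Q\propto\rho\,(m\rho^2-2\Lambda)^{-p/2}$, so
\begin{equation}
\frac{d\ln Q}{d\ln\rho}=-\frac{2\Lambda+m(p-1)\rho^2}{m\rho^2-2\Lambda}<0~.
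\end{equation}
By Eq.~\eqref{dn}, $n_\FR$ also decreases with $\rho$ in this range, and so it increases with $Q$. Stationarity of Eq.~\eqref{action} gives $d\A_\FR/dQ=2n_\FR$. Hence $\A_\FR(Q)$ is convex.

Let $\tilde Q$ label an AdS vacuum with flux $n$, and let $\tilde V_1$ be its value of $V_1$. By Eq.~\eqref{smarr} and convexity,
\begin{equation}
2\mu V_1=\A-2Qn>\A_\FR(Q)-2Qn\ge\A_\FR(\tilde Q)-2\tilde Qn=2\mu\tilde V_1~.
\end{equation}
So $V_1<\tilde V_1$, and by Eq.~\eqref{nE} the lump has the more negative $\E$.

\subsection{The Case $\bm{\mu\ge0}$}

Here $\Lambda>0$. Put $w=V_1/V_2$. As $\Phi$ is not constant, H\"older's inequality gives $V_0/V_2>w^{p/(p-1)}$. Equations~\eqref{smarr} and \eqref{FRdata} then imply
\begin{equation}
N\mu w+m\rho^2>(N\mu+m\rho^2)\,w^{p/(p-1)}~,
\end{equation}
which is impossible if $w\ge1$. So $w<1$. The inequality $\A>\A_\FR$ reads $n(\mu w+\rho^2)>n_\FR(\mu+\rho^2)$, and therefore $n>n_\FR$.

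If $\mu=0$, the lump has $\E=0$. It carries more flux than the Minkowski vacuum, so by Eq.~\eqref{dn} any round vacuum with that flux is de Sitter. This completes part (b).

The vacuum with flux $n_\text{max}$ has $\mu>0$, and its $\ell=2$ mode is tachyonic when $q\ge5$. Applying parts (a) and (b) to it gives the following.

\begin{corollary}
For $\Lambda>0$ and $q\ge5$, there is a de Sitter lump of order $2$ with $n>n_\text{\rm max}$.
\end{corollary}

The phase diagrams of \cite{DZ} show the lumpy and symmetric branches ending at the same flux. For $q\ge5$ they do not.

\subsection{Small Flux}

For $\Lambda=0$, part (c) follows from (a), (b) and scaling. To treat $\Lambda\ne0$, begin with the $\Lambda=0$ problem and let $\epsilon_1=\inf\{\epsilon:\Theta<\Theta_\ell\}$. Lemma~\ref{area} applies to every solution of $\Theta=\Theta_\ell$ in $[0,\epsilon_1]$. By continuity we can pick $\epsilon_2$ slightly above $\epsilon_1$ so that
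\begin{equation}
\Theta(0)>\Theta_\ell>\Theta(\epsilon_2)~,\qquad\A(\epsilon)>\A(0)\ \text{ whenever }\ \Theta(\epsilon)=\Theta_\ell\text{ and }\epsilon\le\epsilon_2~.
\end{equation}
By compactness these conditions persist for small $|\Lambda|/\rho^2$. So for fixed $\Lambda$ they hold for all $\rho$ beyond some $\rho_a$, which we take large enough that $\mu<0$.

Let $n<\min_{\epsilon\le\epsilon_2}\nu(\rho_a,\epsilon)$, and choose $\rho_b$ with $\nu(\rho_b,\epsilon)<n$ for $\epsilon\le\epsilon_2$. Each component of $\mathcal F$ takes opposite signs on a pair of opposite sides of $[\rho_a,\rho_b]\times[0,\epsilon_2]$. The Poincar\'e-Miranda theorem gives a zero inside. This is a lump of flux $n$ with $\A>\A_\FR$, and Sec.~5.2 completes the proof of Theorem~\ref{energy}.

\section{Higher-$\ell$ Solutions}

\begin{theorem}\label{cap}
Let $\Lambda\ge0$. On any SO($q$)-invariant solution with nonconstant $\Phi$, with or without reflection symmetry, $\Phi$ has at most $q-1$ local maxima in $r$, counting the poles. It therefore has at most $2q-3$ extrema between the poles.
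\end{theorem}

The idea is to assign to each maximum its own zero of a polynomial of degree $m$.

\vspace{.1in}
\noindent\textbf{Normalization:} Where $a$ is largest, the constraint gives $U>0$. Since $U$ tends to $-\infty$ on the left and to $0$ on the right, it has a positive maximum. We rescale $\Phi$ to put this at $s=0$, so that $U$ is one of the potentials of Sec.~2.1.

On a nonconstant solution, $s$ and $s'$ never vanish together. By Eq.~\eqref{eom}, a critical point of $s$ is a nondegenerate maximum if $s>0$ and a nondegenerate minimum if $s<0$, and this includes the poles. So each component $J$ of the set $\{s>0\}$ contains exactly one critical point $r_0$, and distinct components have disjoint closures. We must show that there are at most $m$ components.

\vspace{.1in}
\noindent\textbf{A Bound on the Force:} Let $\gamma=-U_s/U$, which is positive for $s>0$. The operator $(\partial_s+\alpha_1)(\partial_s+\alpha_2)$ annihilates the last two terms of $U$, and maps the first to a nonnegative function. Dividing by $U$ gives
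\begin{equation}
\gamma_s\le(\alpha_1-\gamma)(\alpha_2-\gamma)\qquad(s\ge0)~.
\end{equation}
As $\gamma(0)=0$, it follows that $\gamma<\alpha_1$, and then that $\gamma<\alpha_1\alpha_2s$. Thus
\begin{equation}\label{B}
B\equiv\frac{c^2\gamma}{2s}<2m^2\qquad(s>0)~.
\end{equation}

\noindent\textbf{The Comparison Function:} Let $C(h)$ be the Gegenbauer polynomial of degree $m$ that solves $(1-h^2)C_{hh}-(m+1)hC_h+2m^2C=0$. It has $m$ simple zeros $h_i\in(-1,1)$. Define
\begin{equation}
g(h)=-(1-h^2)\frac{C_h}C=\sum_i\frac{h^2-1}{h-h_i}~.
\end{equation}
For $|h|<1$, away from the $h_i$, the differential equation and the sum give respectively
\begin{equation}\label{ric}
(1-h^2)g_h=(m-1)hg+g^2+2m^2(1-h^2)~,\qquad
g_h+\frac{hg}{1-h^2}=\sum_i\frac{1-hh_i}{(h-h_i)^2}>0~.
\end{equation}
Combining the two,
\begin{equation}\label{gpos}
mg_h-2m^2=(m-1)\Big(g_h+\frac{hg}{1-h^2}\Big)+\frac{g^2}{1-h^2}>0~.
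\end{equation}

\noindent\textbf{The Comparison:} Now set $h=a'$, and use conformal time $t$, with $\partial_t=a\,\partial_r$. On $J$, Eq.~\eqref{eom} becomes
\begin{equation}\label{conf}
h_t=-(1-h^2)-\frac{s_t^2}{m-1}~,\qquad s_{tt}+(m-1)h\,s_t=-Bs\Big(1-h^2+\frac{s_t^2}{c^2}\Big)~.
\end{equation}
The first equation holds on the whole sphere. It shows that $h$ strictly decreases wherever $|h|<1$. So that region is an interval, and each value $h_i$ is taken only once. It remains to show that $C(h)$ vanishes somewhere on the closure of each $J$.

Suppose that it does not. The constraint gives $|h|<1$ at $r_0$, or just next to $r_0$ if $r_0$ is a pole. So $J\cap\{|h|<1\}$ is a nonempty open interval $(r_1,r_2)$, with $r_1\le r_0\le r_2$. On this interval consider
\begin{equation}
G=\frac{s_t}s-g(h)~.
\end{equation}
At any zero of $G$, Eqs.~\eqref{B}--\eqref{conf} give
\begin{equation}\label{up}
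G_t=(2m^2-B)(1-h^2)+(mg_h-B)\frac{s_t^2}{c^2}>0~.
\end{equation}

Near $r_1$, $G$ is positive. There are three possibilities:
\begin{itemize}
\item If $s(r_1)=0$, then $G\to+\infty$.
\item If $s(r_1)>0$ and $r_1$ is not the pole, then $h(r_1)=1$ and $r_1<r_0$. So $g=0$ and $s_t>0$ there.
\item If $r_1=0$ is the pole, we use $s''(0)=U_s/(2m+2)$ and $C_h(1)/C(1)=2m^2/(m+1)$ to find
\[
G=\frac{(2m^2-B)\,U}{c^2(m+1)}\,r^2+o(r^2)>0~.
\]
\end{itemize}
Exchanging the poles reverses the signs of $s_t$, $h$ and $g$, so the same argument shows that $G$ is negative near $r_2$. But by Eq.~\eqref{up}, $G$ cannot pass from positive to negative values. This contradiction bounds the number of maxima by $m$. Maxima and minima alternate, so there are at most $2m+1$ critical points, two of which are the poles. This proves Theorem~\ref{cap}.

\section{Footballs at Small Flux}

\begin{theorem}\label{many}
Let $\Lambda>0$ and $D\le9$. For every integer $j$ there is an $\bar n>0$ such that each flux $n\in(0,\bar n)$ is carried by at least $j$ distinct de Sitter lumps of order $2$. Their flux density peaks at the poles.
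\end{theorem}

These solutions have the flux pattern of the `footballs' of \cite{DZ}, and lie at small $Q$, where the numerics of that paper did not reach. They are charged versions of B\"ohm's Einstein metrics on $S^p\times S^q$ \cite{Bohm}. We need his shooting argument as well as his conclusion, so we repeat it.

Write $ds_q^2=d\tau^2+b^2d\Omega_m^2$, and normalize $\mu=m-1$. Let $x=\dot\Phi/\Phi$, $y=\dot b/b$ and $\theta=px+my$. Einstein's equations are
\begin{equation}\label{orig}
\dot x+\theta x=\frac\mu{\Phi^2}+\frac{mQ^2\Phi^{-2p}-2\Lambda}N~,\qquad
\dot y+\theta y=\frac\mu{b^2}-\lambda~,\qquad
\dot\theta+px^2+my^2=-\lambda~,
\end{equation}
where $\lambda=[(p-1)Q^2\Phi^{-2p}+2\Lambda]/N$. We start at a pole with $\Phi(0)=\delta$.

\vspace{.1in}
\noindent\textbf{Zero Flux:} Let $Q=0$, $d=D-1$, $v=(\Phi^pb^m)^{1/d}$, $Y=\ln(\Phi/b)$ and $d\sigma=d\tau/v$. Equations~\eqref{orig} give
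\begin{gather}
Y_{\sigma\sigma}+N\dot v\,Y_\sigma=\mu\left(e^{-2mY/d}-e^{2pY/d}\right),\label{osc}\\
K\equiv\frac{pm}dY_\sigma^2+\mu\left(p\,e^{-2mY/d}+m\,e^{2pY/d}\right)=dN\dot v^2+2\Lambda v^2~.\label{K}
\end{gather}
The function $K(Y,Y_\sigma)$ is strictly convex and proper, with minimum $d\mu$ at the origin. It obeys $K_\sigma=-2(pm/d)N\dot v\,Y_\sigma^2$, so the solution remains regular while $\dot v\ge0$. For $\Lambda>0$, the equation for $\dot\theta$ shows that $\theta=d\,\dot v/v$ reaches zero, transversally, at a finite $\tau_e$. The solution closes up by reflection if $\dot Y(\tau_e)=0$.

For $\Lambda=0$ and $\delta=1$, the damping in Eq.~\eqref{osc} is $\sqrt{NK/d}>0$ for all time. By LaSalle's invariance principle, $K\to d\mu$. Fix a small $\eta>0$, and a time $\tau_0$ at which $K<d\mu+\eta$. The solution with parameters $(\delta,\Lambda)$ is a rescaling by $\delta$ of the one with parameters $(1,\delta^2\Lambda)$. So for fixed $\Lambda>0$ and small $\delta$, we have $\Phi,v=O(\delta)$ on $[0,\delta\tau_0]$, and $K<d\mu+\eta$ on all of $[\delta\tau_0,\tau_e]$.

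On the second interval, $Y$ and $Y_\sigma$ are $O(\sqrt\eta)$. The right side of Eq.~\eqref{osc} is then $-[2\mu+O(\sqrt\eta)]Y$, and $0\le N\dot v\le\sqrt{N(\mu+\eta)}$. Let $\vartheta$ be the polar angle of $(\sqrt{2\mu}\,Y,-Y_\sigma)$, continued from the first quadrant at the pole. It satisfies
\begin{equation}
\vartheta_\sigma\ge\sqrt{2\mu}-\tfrac12\sqrt{N\mu}-O(\sqrt\eta)~.
\end{equation}
Because $N=D-2<8$, this lower bound is positive once $\eta$ is small enough.

Over the same interval, $v$ grows from $O(\delta)$ to at least $\sqrt{d\mu/2\Lambda}$, while $(\ln v)_\sigma=\dot v$ is bounded. The elapsed $\sigma$ therefore diverges as $\delta\to0$. The angle $\vartheta(\delta\tau_0)$ converges in this limit, so $\vartheta(\tau_e)\to\infty$. Since $\vartheta(\tau_e)$ is continuous in $\delta$, $\dot Y(\tau_e)$ changes sign infinitely often as $\delta\to0$.

\vspace{.1in}
\noindent\textbf{A Single Extremum:} It is $\Phi/b$ that oscillates, and not $\Phi$. On $(0,\delta\tau_0]$ the right side of the first of Eqs.~\eqref{orig} is positive, so $x>0$ there. At a zero of $x$ in $[\delta\tau_0,\tau_e]$, the identity $vx=\dot v+(m/d)Y_\sigma$ gives $\dot v=O(\sqrt\eta)$. Equation~\eqref{K} then gives $\mu/\Phi^2=2\Lambda/d+O(\sqrt\eta)$, and so
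\begin{equation}
\dot x=2\Lambda\Big(\frac1{N+1}-\frac1N\Big)+O(\sqrt\eta)<0
\end{equation}
for small $\eta$. Hence $x$ has at most one zero in $(0,\tau_e]$.

\vspace{.1in}
\noindent\textbf{Turning on the Flux:} Choose $j$ disjoint compact intervals of small $\delta$, each with opposite signs of $\dot Y(\tau_e)$ at its two ends. By compactness there is a $Q_0>0$ such that, for $\delta$ in these intervals and $0\le Q\le Q_0$, the following persist: the transversal zero $\tau_e$, the signs at the ends, and the two strict inequalities that limit $x$ to one zero.

The flux $2\Omega Q\int_0^{\tau_e}\Phi^{-p}b^m\,d\tau$ vanishes at $Q=0$. At $Q=Q_0$ it is at least some $\bar n>0$ on all the intervals. For $0<n<\bar n$, the Poincar\'e-Miranda theorem gives a point in each of the $j$ rectangles where the flux is $n$ and $\dot Y(\tau_e)=0$. There $x=y=0$ at $\tau_e$, and reflection produces a lump of order $2$ on which $\Phi$ is smallest at the poles. These lumps are distinct, because the invariant $\mu/\min\Phi^2=\mu/\delta^2$ differs between them. This proves Theorem~\ref{many}.

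\section{Discussion}

The picture is sharpest at $\Lambda=0$. At every flux there are at least $\lfloor q/2\rfloor-1$ lumpy vacua below the Freund-Rubin vacuum, one for each even tachyonic harmonic, and no solution of our ansatz has more than $2q-3$ extrema. The number of lump orders that occur therefore grows linearly with $q$.

The case $p=4$, $q=7$, $\Lambda=0$ solves eleven-dimensional supergravity, since the four-form dual to $\bm F_7$ lies along AdS$_4$ and the Chern-Simons term does not contribute. We obtain SO(7)-invariant warped AdS$_4\times S^7$ vacua of orders $2$ and $4$, both with lower $\E$ than the supersymmetric vacuum of the same flux. A solution of order $2$ is known in closed form \cite{dWN}. The order-$4$ branch was studied for $\Lambda>0$ in \cite{Lim}, but we know of no earlier proof that it has a member at $\Lambda=0$.

Several questions remain open. For $\Lambda\ne0$, we have proved the energy ordering at fixed flux only for small $n$ and, when $\Lambda>0$, for the AdS and Minkowski lumps of Theorem~\ref{energy}. We have not shown that these lumps realize every intermediate flux. For de Sitter lumps we have ordered the free energy at fixed $Q$, while the ordering of $\E$ at fixed $n$ still rests on numerics and perturbation theory \cite{KM,Lim,DZ}. The bound of Theorem~\ref{cap} need not be sharp, and we have no analogue of it for $\Lambda<0$. Finally, we have not addressed existence for odd $\ell$ or throughout the window left by Theorem~\ref{exist}, nor the uniqueness or stability of the lumps that the tachyons produce.

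\end{document}
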